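\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Does Hawking radiation survive in a disordered wave-guide?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hawking effect is derived from the exact quantum dynamics of a discrete
$LC$ wave-guide whose cells may differ from each other by amounts of order one.
Its short waves then have no dispersion relation and may be Anderson localized.
We prove an operator inequality: if the circuit elements grow monotonically and
smoothly, all modes far above the switching rate stay close to their
instantaneous ground state, uniformly in time, in the length of the line, and in
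its micro-structure. In the limit of small cells, a moving front therefore emits
Hawking's grey-body spectrum at the temperature fixed by the averaged circuit
parameters. This holds however old the horizon is and for every fixed initial
temperature.
\end{abstract}

\maketitle

{\em Introduction}\quad
A laboratory horizon \cite{unruh81} allows one to ask how the Hawking effect
\cite{hawking} depends on physics at the cut-off, since that physics is known.
Sch\"utzhold and Unruh \cite{su} proposed a ladder of coils and capacitors in
which a front of increasing capacitance moves at constant speed; see
\cite{nation,urtubey} for super-conducting versions. They inferred the Hawking
temperature from the continuum limit of the circuit equations. For cell length
$\eps$ and surface gravity $\kappa$, however, this limit controls a Hawking
photon only over a time of order $\kappa^{-1}\ln(1/\eps)$. Any photon emitted
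later descends from modes which resolve the individual cells. The need for an
analysis of the discrete circuit was stressed in \cite{blencowe}.

This trans-Planckian problem has been approached in two ways. One can show that
Hawking radiation follows {\em if} the state has the vacuum form at short
distances \cite{fh,jacobson93}, which leaves open whether the microscopic
dynamics supplies such a state. Or one can follow the modes through a modified
dispersion relation: numerically \cite{unruh95}, by asymptotic matching
\cite{corley,universal,coutant,delporro}, or exactly for special profiles
\cite{trevisan}. Regular lattices were treated in this way in
\cite{lattice}. The second approach needs a medium which is locally translation
invariant down to the cut-off. A fabricated line is not, and in one dimension
even weak disorder localizes the normal modes \cite{matsuda}. (Disorder in a
short qubit chain was studied numerically in \cite{shi}.) Robustness cannot be
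taken for granted, as there are counter-examples \cite{universal} and lattice
models which depart from Hawking's result at late times \cite{kinoshita}.
The general criteria of \cite{universal} accordingly {\em assume} that the modes
at the cut-off evolve adiabatically.

Below we prove the required property for the wave-guide, with no assumption on
the spectrum or shape of its normal modes, see Eq.~(\ref{bound}). From it we
obtain the radiation of an arbitrarily old horizon in regular and in strongly
disordered lines, see Eqs.~(\ref{state}), (\ref{spectrum}), and (\ref{final}).

\medskip
{\em Wave-guide}\quad
We set $\hbar=k_{\rm B}=1$ and consider $N$ cells, with one end open and the
other shorted. Let $z_{2n-1}$ be the charge on the $n$-th capacitor and $z_{2n}$
the flux through the $n$-th coil, and put $m_{2n-1}=C_n(t)$, $m_{2n}=L_n(t)$.
All $m_j$ have finite positive limits for $t\to\pm\infty$. With
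$M={\rm diag}(m_j)$ and $K=M^{-1}$, the Hamiltonian is $z\cdot Kz/2$.
Kirchhoff's laws and the commutators read
\begin{equation}
\dot z=-\nabla Kz\,,\qquad [z_j,z_k]=P_{jk}\,,\qquad P=-i\nabla\,,
\label{eom}
\end{equation}
where $(\nabla a)_j=a_{j+1}-a_{j-1}$ with $a_0=a_{2N+1}=0$. The matrix $P$ is
Hermitian and invertible. For equal and constant inductances this is the
circuit of \cite{su}.

The variables $w=M^{-1/2}z$ obey
\begin{equation}
\dot w=-iDw-\tfrac12K\dot M\,w\,,\qquad D=M^{-1/2}PM^{-1/2}\,,
\label{w}
\end{equation}
and $[w_j,w_k]=D_{jk}$. The eigenvalues $\pm\Omega$ of $D(t)$ give the
instantaneous normal frequencies. We describe the state by its covariance
$\Sigma_{jk}=\langle w_jw_k+w_kw_j\rangle$, which equals $|D|$ in the
instantaneous ground state. The line is prepared at temperature $T_0\ge0$ at a
time $t_{\rm in}\to-\infty$ \cite{limit}, so that
$\Sigma(t_{\rm in})=D\coth(D/2T_0)$.

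A linear observable $O=a(t)\cdot z(t)$ is conserved if its test vector solves
\begin{equation}
M\dot a+\nabla a=0
\quad\Leftrightarrow\quad
\dot u=-iDu+\tfrac12K\dot M\,u\,,\qquad u=M^{1/2}a\,.
\label{test}
\end{equation}
For any $a$ we have $[O^\dagger,O]=u^\dagger Du$, and we write
\begin{equation}
W_t(a)=\langle O^\dagger O+OO^\dagger\rangle=u^\dagger\Sigma(t)u\,.
\end{equation}

\medskip
{\em Effective geometry}\quad
Place element $j$ at $x_j=x_0+j\eps/2$ and consider a sequence of ladders with
$\eps\to0$ whose ends recede to $\pm\infty$. The ratios $m_j/\eps$ lie between
two fixed positive constants. Only their local averages are required to form a
front, with capacitance $\cC(\xi)$ and inductance $\cL(\xi)$ per length, where
$\xi=x-vt$. More precisely, in each bounded space-time window, all sums over
consecutive capacitors satisfy
\begin{equation}
\Big|\partial_t^{\,l}\sum_j\big[m_j(t)-\eps\,\cC(x_j-vt)\big]\Big|\le\delta\,,
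\qquad l=0,1\,,\qquad \eps\le\delta\to0\,,
\label{average}
\end{equation}
and likewise for the coils. For example, each element of a regular ladder may be
multiplied by an independent random factor of mean one, taken from any fixed
compact interval in $(0,\infty)$. Hoeffding's inequality then gives
$\delta=O(\sqrt{\eps\ln(1/\eps)})$ with probability tending to one,
simultaneously in polynomially many windows. The origin $t=0$ is the time of
observation. The time at which the front entered the line may recede
arbitrarily fast as $\eps\to0$.

We take $\cC$ and $\cL$ smooth with exponentially decaying derivatives. The
speed $c=(\cL\cC)^{-1/2}$ increases with $\xi$ to the value $c_+$ and has a
horizon at $\xi=0$,
\begin{equation}
c(0)=v\,,\qquad \kappa=c'(0)>0\,.
\end{equation}
A pair of functions $F=(f,g)$ defines a test vector by sampling $f$ at the
capacitors and $g$ at the coils. The continuum version of Eq.~(\ref{test}) is
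\begin{equation}
\cC\,\partial_tf+\partial_xg=0\,,\qquad \cL\,\partial_tg+\partial_xf=0\,.
\label{cont}
\end{equation}
Introduce the impedance $Z=\sqrt{\cL/\cC}=e^{2b}$ and the right- and left-moving
components $r,s=(e^{-b}f\pm e^{b}g)/\sqrt2$. In the co-moving frame,
\begin{equation}
[\partial_t+(c-v)\partial_\xi]\,r=-(c-v)\,b's\,,\qquad
[\partial_t-(c+v)\partial_\xi]\,s=(c+v)\,b'r\,.
\label{rs}
\end{equation}
The characteristics are the light rays of the metric found in \cite{su}.
With $X=\int_0^\xi d\xi/c$, the counterparts of $u^\dagger u$ and $D$ are
\begin{equation}
\|F\|^2=\int dX\,(|r|^2+|s|^2)\,,\qquad
\cD=-i\sigma_z\partial_X+cb'\sigma_y\,,
\label{dirac}
\end{equation}
where the Pauli matrices act on $(r,s)$.

Let $\bar y=\int_0^\xi d\xi/(c+v)$ and $y=\int d\xi/(c-v)$, the latter
normalized by $y-\kappa^{-1}\ln|\xi|\to0$ on both sides of the horizon.
We shall use the wave packets
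\begin{equation}
r=\int d\omega\,\alpha_\omega(\xi)\,e^{-i\omega(t-y)}\,,\qquad
s=\int d\omega\,\beta_\omega(\xi)\,e^{-i\omega(t+\bar y)}\,,
\label{packet}
\end{equation}
for which Eq.~(\ref{rs}) becomes
\begin{equation}
\alpha'=-b'e^{-i\omega(y+\bar y)}\beta\,,\qquad
\beta'=-b'e^{i\omega(y+\bar y)}\alpha\,.
\label{ab}
\end{equation}
At the horizon $\beta$ must be continuous, whereas $\alpha$ may jump since $c-v$
vanishes there. A packet is fixed by $\alpha^\pm_\omega=\alpha_\omega(\pm0)$ and
$\beta_\omega(0)$, which we choose smooth and compactly supported in $\omega>0$.
As $b'(y+\bar y)^n$ is integrable for every $n$, the amplitudes and all their
$\omega$-derivatives are bounded and have limits at $\xi=\pm0,\pm\infty$.

The outgoing packets are those with $\alpha^-=\beta(0)=0$. Conservation of
$|\alpha|^2-|\beta|^2$ gives their grey-body factor
\begin{equation}
\cT(\omega)=\frac{|\alpha^+_\omega|^2}{|\alpha_\omega(\infty)|^2}
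=1-\frac{|\beta_\omega(\infty)|^2}{|\alpha_\omega(\infty)|^2}
\ \ge\ {\rm sech}^2\!\int_0^\infty d\xi\,|b'|\,.
\label{grey}
\end{equation}
The inequality (cf.~\cite{visser}) holds because ${\rm artanh}|\beta/\alpha|$
changes at a rate of at most $|b'|$.

\medskip
{\em Switching}\quad
Our only dynamical assumption is that each element is either constant or grows
smoothly, in the sense that
\begin{equation}
p_j=-\frac{d}{dt}\frac1{m_j}>0\,,\qquad
\Big|\frac{d\ln p_j}{dt}\Big|\le\Gamma\,,\qquad
\Big|\frac{d^2\ln p_j}{dt^2}\Big|\le\Gamma^2\,,
\label{switch}
\end{equation}
with a rate $\Gamma$ independent of $j$ and $\eps$. The size, shape, and timing
of the switching may differ from cell to cell. Integrating
$p_j(t')\ge p_j(t)e^{-\Gamma|t-t'|}$ over the future or the past of $t$ yields
\begin{equation}
0\le\dot m_j\le\Gamma m_j\,,\qquad
p_j(t)\le\Gamma\,[1/m_j(-\infty)-1/m_j(t)]\,.
\label{rate}
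\end{equation}
The optical switch of \cite{su} provides an example. There the capacitance is
linear in an excited-state population $\sin^2\!\int\Omega_{\rm Rabi}\,dt$. For
$\Omega_{\rm Rabi}=(\Gamma/4)\,{\rm sech}(\Gamma t/2)$ this population is
$1/(1+e^{-\Gamma t})$. Hence $p_j\propto{\rm sech}^2[\Gamma(t-t_j)/2]$, which
satisfies (\ref{switch}).

Put $\mu=5\Gamma$. We shall need the following consequence of (\ref{switch}):
for every bounded function $\zeta$,
\begin{equation}
I=\iint dt\,dt'\;\zeta^*(t)\,e^{-\mu|t-t'|}\,
\frac{1/m_j(t')-1/m_j(t)}{t-t'}\;\zeta(t')\ \ge\ 0\,.
\label{positive}
\end{equation}
This is a positive commutator of Howland--Kato type \cite{kato}. To prove it,
write the difference quotient as $\sqrt{p_j(t)p_j(t')}\,J(t,t')$, where, with
$\ell=\ln p_j$,
\begin{equation}
J=\int_0^1d\theta\,
\exp\Big\{\ell\big(\theta t+[1-\theta]t'\big)
-\tfrac12\ell(t)-\tfrac12\ell(t')\Big\}\,.
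\end{equation}
The exponent is at most $\Gamma|t-t'|/2$, and differentiation gives
\begin{equation}
|\partial_{t'}J|\le\Gamma e^{\Gamma|t-t'|/2}\,,\qquad
|\partial_t\partial_{t'}J|\le2\Gamma^2e^{\Gamma|t-t'|/2}\,.
\end{equation}
Define $\psi\in H^1(\mathbb R)$ by $(\mu+\partial_t)\psi=\sqrt{p_j}\,\zeta$ and
split $J=1+(J-1)$. By Fourier transformation, the first part contributes
$2\mu\|\psi\|^2$ to $I$. The second part is symmetric and vanishes on the
diagonal, hence so do its first derivatives. We can therefore move both
derivatives from $\psi$ to the kernel without producing contact terms. For
$t>t'$ the new, symmetric kernel is
\begin{equation}
e^{-\mu(t-t')}\,(\partial_t\partial_{t'}J-2\mu\,\partial_{t'}J)\,,
\end{equation}
with modulus at most $12\Gamma^2e^{-9\Gamma|t-t'|/2}$. By Young's inequality its
operator norm is at most $16\Gamma/3<2\mu$, which proves (\ref{positive}).

\medskip
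{\em Vacuum bound}\quad
Growing elements can only lower the normal frequencies. This suggests that a
mode which is fast now has always been fast and was never excited. As the
spectrum has no gap and arbitrarily narrow avoided crossings, we do not follow
single modes but construct a monotonic quantity.

For a complex classical solution of Eq.~(\ref{eom}), define
\begin{equation}
\rho(t,t')=z^\dagger(t)P^{-1}z(t')\,,\qquad
\cN(t)=\int_0^\infty\frac{d\sigma}{\sigma}\,e^{-\mu\sigma}\,
{\rm Im}\,\rho(t,t-\sigma)\,.
\end{equation}
The integral converges since $\rho(t,t)$ is real and $z$ is bounded
\cite{limit}. The equation of motion gives
$(\partial_t+\partial_{t'})\rho=iz^\dagger(t)[K(t)-K(t')]z(t')$. Consequently
$\cN(t_0)-\cN(-\infty)$ equals $-\frac12$ times the sum over $j$ of the
integrals (\ref{positive}), taken with $\zeta=z_j$ before $t_0$ and $\zeta=0$
afterwards. Thus, at all times,
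\begin{equation}
\cN(t)\le\cN(-\infty)\,.
\label{mono}
\end{equation}

Now fix $t$, and let $M$, $D$, and $w$ without argument refer to this time. Let
$z_0(t+\sigma)=M^{1/2}e^{-iD\sigma}w$ be the solution for the frozen circuit.
It has $\rho_0(t,t-\sigma)=w^\dagger D^{-1}e^{iD\sigma}w$ and hence
\begin{equation}
\cN_0(t)=w^\dagger\,\frac{\arctan(|D|/\mu)}{|D|}\,w\,.
\label{frozen}
\end{equation}
Up to a factor $\pi/2$, this is the wave action in the modes above $\mu$.
To compare $\cN$ with $\cN_0$, note that
$z_0^\dagger(t+\sigma-\tau)P^{-1}z(t-\tau)$ runs from $\rho_0$ at $\tau=0$ to
$\rho$ at $\tau=\sigma$. Differentiating in $\tau$, we find
\begin{equation}
\rho-\rho_0=i\int_0^\sigma d\tau\,
z_0^\dagger(t+\sigma-\tau)\,[K(t-\tau)-K(t)]\,z(t-\tau)\,.
\end{equation}
After inserting $e^{-\mu\sigma}/\sigma=\int_\mu^\infty d\nu\,e^{-\nu\sigma}$,
the integrals over $\sigma-\tau$ and $\tau$ factorize:
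\begin{equation}
\cN-\cN_0={\rm Re}\int_\mu^\infty d\nu\,
\big[(\nu+iD)^{-1}w\big]^\dagger\,Y_\nu w\,,\qquad
Y_\nu w=\int_0^\infty d\tau\,e^{-\nu\tau}B(\tau)M^{1/2}\dot A(t-\tau)\,.
\label{difference}
\end{equation}
Here $A=-\nabla^{-1}z$, so that $\dot A=Kz$. The diagonal matrix
$B(\tau)=1-M(t-\tau)M^{-1}$ satisfies $0\le B\le\Gamma\tau$ and
$0\le\partial_\tau B\le\Gamma$.

The vector $A$ solves Eq.~(\ref{test}), and $M^{1/2}A(t)=iD^{-1}w$.
From Eqs.~(\ref{w}), (\ref{test}), and (\ref{rate}) we therefore get
\begin{equation}
\|M^{1/2}\dot A(t-\tau)\|\le e^{\Gamma\tau}\|w\|\,,\qquad
\|M^{1/2}A(t-\tau)\|\le e^{\Gamma\tau}\|D^{-1}w\|\,.
\end{equation}
Using the first estimate directly, and the second after an integration by parts
with $B(0)=0$, we obtain the operator norms
\begin{equation}
\|Y_\nu\|\le\frac{\Gamma}{(\nu-\Gamma)^2}\,,\qquad
\|Y_\nu D\|\le\frac{2\Gamma\nu}{(\nu-\Gamma)^2}\,.
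\end{equation}
For $\nu\ge\mu$ it follows that
$\|Y_\nu(\nu+iD)\|\le3\Gamma\nu/(\nu-\Gamma)^2\le\mu/\nu$, and thus
\begin{equation}
|\cN-\cN_0|\le\mu\int_\mu^\infty\frac{d\nu}{\nu}\,
w^\dagger\frac1{\nu^2+D^2}\,w
=w^\dagger\,\frac{\mu\ln(1+D^2/\mu^2)}{2D^2}\,w\,.
\label{error}
\end{equation}
For $t\to-\infty$ we have $B\to0$, so that $\cN-\cN_0\to0$ by dominated
convergence. Define
\begin{equation}
h(x)=\frac2\pi\Big[\arctan x-\frac{\ln(1+x^2)}{2x}\Big]
=\frac{2}{\pi x}\int_0^xdx'\arctan x'\,,
\end{equation}
which increases from zero to one. Then Eqs.~(\ref{mono}), (\ref{frozen}), and
(\ref{error}) combine to
\begin{equation}
w^\dagger\,\frac{h(|D|/\mu)}{|D|}\,w\ \le\
\liminf_{t_{\rm in}\to-\infty}\,
\big[w^\dagger|D|^{-1}w\big](t_{\rm in})\,.
\label{classical}
\end{equation}

This classical inequality controls the quantum state. With the real propagator
$S$ of Eq.~(\ref{w}), we have $\Sigma(t)=S\Sigma(t_{\rm in})S^T$ and
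$D(t)=SD(t_{\rm in})S^T$. For $T_0=0$, the right-hand side of (\ref{classical})
is therefore at most $w^\dagger\Sigma^{-1}(t)w$. Inversion gives an upper bound
on $\Sigma$. Moreover, the identity $\Sigma=D\Sigma^{-1}D$ holds initially and
is preserved, which gives a lower bound. For $T_0>0$ the initial covariance
contains an additional term between $0$ and $2T_0$. It stays in this range
because $S$ is a contraction. We have proved:

{\em For every ladder obeying (\ref{switch}), of any length and at any time,}
\begin{equation}
|D|\,h\Big(\frac{|D|}{5\Gamma}\Big)\ \le\ \Sigma(t)\ \le\
\frac{|D|}{h(|D|/5\Gamma)}+2T_0\,.
\label{bound}
\end{equation}
In particular,
\begin{equation}
-E(|D|)\le\Sigma-|D|\le E(|D|)\,,\qquad
E(\Omega)=\frac{\Omega}{h(\Omega/\mu)}-\Omega+2T_0\,.
\label{excess}
\end{equation}
The function $E$ starts at $\pi\mu+2T_0$ and grows only like
$(2\mu/\pi)\ln(\Omega/\mu)$. No normal mode ever holds more than
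$E(\Omega)/2\Omega$ photons on average.

\medskip
{\em Continuum limit}\quad
Because (\ref{excess}) is uniform in time, the continuum approximation is needed
only over bounded intervals. We justify it with a corrector, as is usual in
homogenization \cite{blp}. Let $a$ sample a smooth, spatially compactly
supported solution $F_t$ of (\ref{cont}). At a capacitor, the defect
$e=M\dot a+\nabla a$ is $e_j=(m_j-\eps\cC)\partial_tf+O(\eps^2)$, and similarly
at a coil. Thus $e_j$ and $\dot e_j$ are $O(\eps)$. By (\ref{average}) and
summation by parts, their partial sums on either sub-lattice are $O(\delta)$.

Let $d$ sample a fixed smooth bump, with one coefficient for each sub-lattice
chosen such that both total sums of $e-Md$ vanish. These coefficients and their
time derivatives are $O(\delta)$. Taking partial sums, we can write
$e-Md=\nabla\chi$, where $\chi$ has bounded support and
\begin{equation}
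\chi_j,\ \dot\chi_j=O(\delta)\,,\qquad
(\nabla\chi)_j,\ (\nabla\dot\chi)_j=O(\eps)\,.
\end{equation}
The defect of $a-\chi$ is $M(d-\dot\chi)$, that is,
\begin{equation}
\frac{d}{dt}\big[(a-\chi)\cdot z\big]=(d-\dot\chi)\cdot z\,.
\label{duhamel}
\end{equation}
The test vectors $\chi$ and $d-\dot\chi$ both have $\|u\|=O(\delta)$ and
$\|Du\|=O(1)$, while (\ref{excess}) implies
\begin{equation}
W_t\le{\rm const}\cdot\|u\|\,(\|u\|+\|Du\|)\,.
\label{crude}
\end{equation}
Since $\sqrt W$ is a semi-norm on the Heisenberg operators, integration of
(\ref{duhamel}) yields
\begin{equation}
\sqrt{W_{t_2}(a)}-\sqrt{W_{t_1}(a)}
=O\big([1+|t_2-t_1|]\sqrt\delta\,\big)\,,
\label{transport}
\end{equation}
with a constant depending only on bounds for the derivatives of $F$ and for the
width of its support.

The same construction applies to the frozen circuit, whose evolution is unitary.
It shows that $u^\dagger e^{-iD\tau}u\to\langle F,e^{-i\cD\tau}F\rangle$ for
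each $\tau$. The spectral measures therefore converge weakly. Their second
moments $\|Du\|^2$ are bounded, so
\begin{equation}
u^\dagger\varphi(D)u\to\langle F,\varphi(\cD)F\rangle
\label{calculus}
\end{equation}
for every continuous $\varphi$ of at most linear growth.

By (\ref{crude}) and a diagonal argument, every sequence of ladders has a
sub-sequence along which $W_0$ converges for all smooth compactly supported $F$.
We call the result a {\em limit state}. By Eqs.~(\ref{excess}),
(\ref{transport}), and (\ref{calculus}), $W_t$ then converges for all $t$, and
\begin{equation}
W_t(F_t)=W(F)\ \mbox{is independent of }t\,,\qquad
\big|W_t(F)-\langle F,|\cD|F\rangle\big|\le\langle F,E(|\cD|)F\rangle\,.
\label{limitstate}
\end{equation}
Both properties extend by continuity to the Sobolev space $H^{1/2}$, the form
domain of $|\cD|$. Indeed, the symmetric hyperbolic evolution (\ref{rs}) is
bounded on $L^2$ and $H^1$ over finite times, and hence on $H^{1/2}$.

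\medskip
{\em Spectrum}\quad
Following the strategy of Fredenhagen and Haag \cite{fh}, we evaluate $W(F)$ for
a packet (\ref{packet}) by sending $t\to-\infty$. The bound (\ref{limitstate})
takes the place of their short-distance assumption. Two integrations by parts
in $\omega$ give
\begin{equation}
|r|+|\partial_yr|\le\frac{\rm const}{(1+|t-y|)^2}\,,\qquad
|s|+|\partial_ts|\le\frac{\rm const}{(1+|t+\bar y|)^2}\,.
\label{decay}
\end{equation}
The left-moving part thus recedes to $\xi=+\infty$. Let $G_t$ be the free
incoming packet obtained by replacing $\beta_\omega(\xi)$ and $\bar y$ by their
asymptotic forms there. Then $(0,s)-G_t\to0$ in $H^1$. This follows from
dominated convergence, from $\partial_\xi s=\partial_ts/(c+v)-b'r$, and from
$\|b'r\|\to0$.

For the right-moving part, consider first a function supported in a unit
interval of $y$, whose length in $\xi$ is $l$. Its $L^2$ and $H^1$ norms are
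bounded by $l^{1/2}$ and $l^{-1/2}$ times its $C^1$ norm in $y$, up to
constants. Its $H^{1/2}$ norm is therefore bounded independently of $l$.
By a partition of unity and (\ref{decay}), $r$ lies in $H^{1/2}$, and cutting it
off smoothly at $|y-t|\sim\Lambda$ changes it by $O(1/\Lambda)$ in that norm,
uniformly in $t$. Call the truncated part $F^\Lambda_t$. As a function of
$U=vXe^{-\kappa t}$, it converges in $H^1$ for $t\to-\infty$ to the
corresponding truncation $R^\Lambda$ of
\begin{equation}
R(U)=\int d\omega\,\alpha_\omega^\pm\,|U|^{i\omega/\kappa}
\qquad(\pm U>0)\,.
\end{equation}

Hence $\|F_t^\Lambda\|^2=O(e^{\kappa t})$ and
$\|\cD F_t^\Lambda\|^2=O(e^{-\kappa t})$. Since $E(\Omega)/\Omega\to0$ at large
$\Omega$, the error term in (\ref{limitstate}) disappears:
\begin{equation}
\langle F_t^\Lambda,E(|\cD|)F_t^\Lambda\rangle\to0\,.
\label{vanish}
\end{equation}
In the variable $U$, the potential in Eq.~(\ref{dirac}) is multiplied by a
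factor of order $e^{\kappa t}$. The argument leading to (\ref{calculus}) then
gives
$W_t(F_t^\Lambda)\to\langle R^\Lambda,|i\partial_U|R^\Lambda\rangle$.
By (\ref{limitstate}), the cross term between the two parts is bounded by
\begin{equation}
\|F_t^\Lambda\|\,\|\cD G_t\|
+\langle F_t^\Lambda,E(|\cD|)F_t^\Lambda\rangle^{1/2}
\langle G_t,E(|\cD|)G_t\rangle^{1/2}\ \to\ 0\,.
\end{equation}

Finally we let $\Lambda\to\infty$ and evaluate $\langle R,|i\partial_U|R\rangle$
by Unruh's decomposition \cite{unruh76}. The functions $(U\pm i0)^{i\omega/\kappa}$
contain wave-numbers of one sign only, on which $|i\partial_U|=\mp i\partial_U$.
Their coefficients $\gamma_\pm$ in $R$ are determined by
$\alpha^+=\gamma_++\gamma_-$ and
$\alpha^-=e^{-\pi\omega/\kappa}\gamma_++e^{\pi\omega/\kappa}\gamma_-$, and they
contribute $2\pi\int d\omega\,\omega\,|1-e^{\mp2\pi\omega/\kappa}|\,|\gamma_\pm|^2$.
Adding the two contributions, we arrive at the main result:

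{\em Under the assumptions (\ref{average}) and (\ref{switch}), for any age of
the horizon and any fixed $T_0$, every limit state satisfies}
\begin{equation}
W(F)=2\pi\int d\omega\,\omega\,
\frac{(|\alpha^+_\omega|^2+|\alpha^-_\omega|^2)\cosh(\pi\omega/\kappa)
-2\,{\rm Re}(\alpha_\omega^{+*}\alpha_\omega^-)}{\sinh(\pi\omega/\kappa)}
+\lim_{t\to-\infty}W_t(G_t)
\label{state}
\end{equation}
{\em for all packets (\ref{packet}).}

The state is Gaussian. Equation (\ref{state}) therefore says that the modes
leaving the two sides of the horizon form the pure two-mode squeezed state with
amplitude $e^{-\pi\omega/\kappa}$, uncorrelated with the waves arriving from
outside.

Now take an outgoing packet with normalized frequency distribution
$\Pi(\omega)=2\pi\omega|\alpha_\omega(\infty)|^2$. At late times it is a free
positive-frequency wave ahead of the front, whose photon number is given by
$W=2n+1$. Inserting Eq.~(\ref{grey}), we obtain
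\begin{equation}
n=\int d\omega\,\Pi(\omega)\,\frac{\cT(\omega)}{e^{2\pi\omega/\kappa}-1}
+n_{\rm refl}\,,\qquad
0\le n_{\rm refl}\le\int d\omega\,\Pi\,(1-\cT)\,
\frac{E(\Omega_\omega)}{2\Omega_\omega}\,.
\label{spectrum}
\end{equation}
Here $2n_{\rm refl}=\lim W_t(G_t)-\int d\omega\,\Pi(1-\cT)$ counts the incoming
photons reflected by the front, and $\Omega_\omega=\omega c_+/(c_++v)$ is their
laboratory frequency. The two bounds follow from $\Sigma\ge D$ and from
(\ref{limitstate}). Thus the output is never below Hawking's grey-body spectrum.
If the {\em averaged} impedance is constant outside the horizon, then $\cT=1$
and the output is exactly Planckian with temperature $\kappa/2\pi$, at every age
and for any admissible disorder.

\medskip
{\em Incoming waves}\quad
To compute $n_{\rm refl}$ for other fronts, we need information about the line
far from the horizon. Let the front enter through the left end $x=-x_L$, with
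$1-m_j(-\infty)/m_j(t)\le{\rm const}\cdot e^{-\lambda(x_j-vt)}$ for all $j$ and
$t$ and some $\lambda>0$. Define the age
\begin{equation}
\cA=\frac{x_L}{v}+\frac{3}{\lambda v}\ln\frac1\eps\,,
\end{equation}
and let the right end lie beyond $2c_+\cA$, which excludes echoes from it.
Let $D_{\rm in}$ and $\Sigma_{\rm in}$ denote the initial matrices, whose norms
are $O(1/\eps)$. By Eq.~(\ref{w}), the difference $\Sigma-\Sigma_{\rm in}$
evolves contractively with the source
$-i[D-D_{\rm in},\Sigma_{\rm in}]-\frac12\{K\dot M,\Sigma_{\rm in}\}$.
By (\ref{rate}), this source is $O(\eps\,e^{\lambda v(t+\cA)})$ for $t<-\cA$.
Therefore $\Sigma(-\cA)=\Sigma_{\rm in}+O(\eps)$. It remains to carry $G_t$ from
a fixed time $-T$ back to $-\cA$, which we can do in two cases.

(i) {\em Disordered line.} Suppose that (\ref{average}) holds uniformly in
windows of fixed size along the ray $x=-c_+t$, $-\cA\le t\le0$, and that
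$\cA^2\delta\to0$. By continuity we may replace $G_t$ by a free packet of
compact support. Along its path, the ladder satisfies (\ref{average}) with the
constant coefficients $\cC(\infty)$, $\cL(\infty)$ and with
$\delta+O(e^{-2\lambda'|t|})$ in place of $\delta$, for some $\lambda'>0$.
Integrating (\ref{duhamel}), with a bump which moves with the packet, changes
$\sqrt{W_t(G_t)}$ by $O(\cA\sqrt\delta+e^{-\lambda'T})$. For the random example
above this covers all ages $\cA\ll[\eps\ln(1/\eps)]^{-1/4}$.

(ii) {\em Regular line.} Let $m_j=\eps\cC(x_j-vt)$ for the capacitors and
$m_j=\eps\cL(x_j-vt)$ for the coils, and let $\cA$ be arbitrary. Propagate the
wave-numbers $q$ of $G_t$ with the lattice frequency
$(2c_+/\eps)\sin(q\eps/2)$. This gives an exact solution for the infinite
unmodulated ladder. Multiply it by a smooth function of $x/(c_+|t|)$ which
equals one on $[\frac34,\frac54]$ and vanishes outside $[\frac12,\frac32]$.
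The group velocities tend to $c_+$. By non-stationary phase, the part removed
and its derivatives thus decay faster than any power of $|x|+|t|$, uniformly in
small $\eps$. On the remaining support the modulation is smooth and
exponentially small. Hence $\dot a+K\nabla a$ has
$\|u\|+\|Du\|=O(|t|^{-2})$, and by (\ref{crude}) the total change of $\sqrt W$
is $O(1/T)$.

In both cases the frozen evolution at $t=-\cA$ approaches the free one over
bounded times. As in (\ref{calculus}), $W_{-\cA}$ then converges to the thermal
value for the free packet. Taking $\eps\to0$ and then $T\to\infty$, we conclude:

{\em In cases (i) and (ii), all limit states have the same outgoing spectrum
$n=\int d\omega\,\Pi(\omega)\,n(\omega)$, with}
\begin{equation}
n(\omega)=\frac{\cT(\omega)}{e^{2\pi\omega/\kappa}-1}
+\frac{1-\cT(\omega)}{e^{\Omega_\omega/T_0}-1}\,.
\label{final}
\end{equation}

\medskip
{\em Discussion}\quad
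Case (ii) contains the circuit of \cite{su}. Its Hawking temperature is thereby
established from the discrete dynamics at all ages, together with the grey-body
factor. Since $Z\propto c$ in that circuit, Eq.~(\ref{grey}) gives
$1-\cT\le(c_+-v)^2/(c_++v)^2$, which is below $0.3\%$ for $v=0.9\,c_+$.

For a disordered line, the temperature is determined by the arithmetic means of
the capacitances and inductances. The scatter of the individual cells need not
be small, provided that the front covers many of them. The initial temperature
enters only through the reflected term, even if it exceeds $\kappa/2\pi$.
A related insensitivity is known for dispersive media without disorder
\cite{macher}. Of the three conditions for universality proposed in
\cite{universal}, the freely falling preferred frame and the initial ground
state are properties of the set-up. The third, adiabatic evolution at the
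cut-off, is here replaced by the inequality (\ref{bound}). Its proof uses only
that $P$ is a constant invertible commutator matrix, so it applies equally to
such networks in any dimension.

The results have the following limitations. The circuit is linear and lossless,
and the modulation is prescribed. Condition (\ref{switch}) excludes tails
which decay faster than exponentially. It also excludes white hole horizons in
the past of the observation, and hence solitons and the ring geometry.
The bound (\ref{bound}) holds at finite $\eps$ with explicit constants, but
Eqs.~(\ref{state}), (\ref{spectrum}), and (\ref{final}) are limit statements for
which we give no rate of convergence. For a reflecting front in a disordered
line older than in case (i), we bound $n_{\rm refl}$ but do not compute it.
One expects that the disorder eventually scatters earlier Hawking photons back
towards the front.

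In summary, monotonic and smooth switching keeps the short waves of the
wave-guide close to their ground state for all times. The Hawking effect in
this system therefore requires neither a dispersion relation nor a regular
structure at the cut-off.

\begin{thebibliography}{99}
\bibitem{limit}
For fixed $N$, the function $\max_j\dot m_j/m_j$ is integrable. The propagator
of Eq.~(\ref{w}) and its inverse are therefore bounded uniformly in both times.
In particular, limit points for $t_{\rm in}\to-\infty$ exist, and our statements
hold for each of them.
\end{thebibliography}

\end{document}
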